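\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\newcommand{\diw}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{On a Theorem of Siksek and Stoll}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Siksek and Stoll showed, with substantial help from a computer, that
  $(1,1,1,1)$ is the only primitive arithmetic progression of the shape
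  $(a^2,b^2,c^2,d^5)$. We give a proof that can be checked by hand.
  Congruences lead to a single curve of genus~4. This curve has an
  automorphism of order~5, and the associated descent bounds its Mordell-Weil
  rank in terms of four quadratic units. Chabauty's method at the bad
  prime~5 then finds the rational points. No numerical integration is needed,
  because modulo~5 the integrals are explicit rational functions.
\end{abstract}

\maketitle

%=========================================================================

\section{Introduction}

By a classical result of Fermat and Euler, an arithmetic progression of four
squares is constant. One can ask what happens when powers with different
exponents are allowed. It is then natural to consider only {\em primitive}
progressions, those whose terms are coprime integers. Bruin, Gy\H{o}ry, Hajdu
and Tengely~\cite{BGHT} treated progressions of squares and cubes.
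For squares and fifth powers, Hajdu and Tengely~\cite{HT} proved that a
non-constant primitive progression has at most four terms, and that with four
terms the exponents must be $(2,2,2,5)$, up to reversal. Siksek and
Stoll~\cite{SS} excluded this last possibility.

\begin{Theorem}[Siksek and Stoll] \label{Thm}
  If $(a^2,b^2,c^2,d^5)$ is an arithmetic progression in coprime integers,
  then it is $(1,1,1,1)$.
\end{Theorem}

The proof in~\cite{SS}, which is the only one we know of, involves three curves
of genus~4. For each of them it carries out a 2-cover descent in a number field
of degree~10. For one of them it continues with a 2-descent on the Jacobian,
a Mordell-Weil sieve at 7 and~13, and 7-adic integration along divisors
whose coefficients have more than a hundred digits. All these steps are done
by machine.

Our aim is a proof that needs no machine. Congruences modulo $11$, $25$ and~$29$
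dispose of the two cases that lead to curves without rational points.
On the remaining curve, we use the symmetry of order~5 that comes from the
fifth power, and we use it twice. First, it provides a descent which shows that
the Mordell-Weil rank is at most~2. Second, it lets us write down the 5-adic
abelian integrals explicitly, so that the sieve and the integration are both
replaced by a few lines of arithmetic in~$\F_{25}$.

We take two things from~\cite{SS}: the construction of the curve, and one
divisor on it, which Siksek and Stoll found by a search and which we verify by a
polynomial identity. None of their results is assumed. Descent by $1-\zeta_p$
goes back to Faddeev~\cite{Faddeev}, and we use it in the form given by
Schaefer~\cite{Schaefer}. The idea of combining it with the method of
Chabauty~\cite{Chabauty} and Coleman~\cite{Coleman} at the bad prime~$p$ is
due to McCallum~\cite{McCallum94}, who applied it to Fermat curves. Our
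Lemma~\ref{LemmaLocal} is an analogue of the local computations for quotients
of Fermat curves in~\cite{Faddeev,McCallum88}.

The curve is constructed in Sect.~\ref{S:Curve}. Sect.~\ref{S:Back} collects
the tools, and in Sect.~\ref{S:Points} we find the rational points and deduce
the theorem.

%=========================================================================

\section{Construction of the Curve} \label{S:Curve}

Fix a progression as in Thm.~\ref{Thm}. Then
\[ a^2 + c^2 = 2b^2, \qquad 2c^2 - b^2 = d^5, \qquad 3c^2 - a^2 = 2d^5 \,. \]
The first equation, read modulo 4 and~3, shows that $a$, $b$, $c$ are odd and
that $3 \nmid a$. It also shows that they are pairwise coprime.
By the second, $d$ is odd.

The rings $\Z[\sqrt2]$ and $\Z[\sqrt3]$ are principal ideal domains, with
fundamental units $\eps = 1+\sqrt2$ and $2+\sqrt3$. Their elements
$b + c\sqrt2$ and $(a + c\sqrt3)/(1+\sqrt3)$ have norms $-d^5$ and~$d^5$, and
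each is coprime to its conjugate. So each is a unit times a fifth power.
In particular,
\begin{equation} \label{E:factor}
  b + c\sqrt2 = \eps^i (u + v\sqrt2)^5
\end{equation}
with $|i| \le 2$ and coprime $u, v \in \Z$. The second factorisation helps us to
determine~$i$.

\begin{Lemma} \label{LemmaExp}
  For a suitable choice of the signs of $a$, $b$ and~$c$, we have $i = 1$.
\end{Lemma}

\begin{proof}
  If $5 \nmid b$, then $a^2 + c^2 = 2b^2$ forces
  $a^2 \equiv b^2 \equiv c^2 \bmod 5$, and we begin by choosing the signs so
  that $a \equiv b \equiv c \bmod 5$. Dividing each factorisation by its
  conjugate, we find
  \[ \alpha := \frac{c\sqrt2 + b}{c\sqrt2 - b} = (3+2\sqrt2)^i \, \theta_1^5, \qquad
     \beta := \frac{c\sqrt3 + a}{c\sqrt3 - a} = (2+\sqrt3)^j \, \theta_2^5 \,,
  \]
  where $|j| \le 2$, and $\theta_1$, $\theta_2$ have norm~1 and are integral
  away from~$d$. Since 2 is not a square modulo 5, 11 or~29, these primes do not
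  divide~$d$. Modulo 25 and modulo~29, the elements of norm~1 in either ring form
  a cyclic group of order~30. In $\Z[\sqrt3]/(11)$ they form a cyclic group of
  order~10. In all these groups a fifteenth power is~$\pm1$, so
  \begin{equation} \label{E:cubes}
    \begin{aligned}
      \alpha^3 &\equiv \pm (99 + 70\sqrt2)^i && \text{modulo $25$ and modulo $29$,} \\
      \beta^3  &\equiv \pm (26 + 15\sqrt3)^j && \text{modulo each of $11$, $25$ and $29$.}
    \end{aligned}
  \end{equation}
  With $\rho = b^2/(2c^2 - b^2)$, the traces are $\Tr\alpha = 2 + 4\rho$ and
  $\Tr\beta = 1 + 3\rho$. We also recall that
  $\Tr \gamma^3 = (\Tr\gamma)^3 - 3\Tr\gamma$ when $\gamma$ has norm~1.

  {\em Modulo 11.} Here $b \not\equiv 0$, since $-1$ is not a square.
  Both $c^2/b^2$ and $2 - c^2/b^2$ are squares, so $c^2/b^2 \equiv 1, 4$ or~$9$.
  This gives $\Tr\beta \equiv 4, 3, -4$ and $\Tr\beta^3 \equiv -3, -4, 3$,
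  respectively. As $\pm 2$ does not occur, $j \neq 0$.

  {\em Modulo 25.} The congruences~\eqref{E:cubes} read
  $\alpha^3 \equiv \pm(1 + 5i\sqrt2)$ and $\beta^3 \equiv \pm(1 + 15j\sqrt3)$.
  If $5 \mid b$, then $\Tr\beta \equiv 1$, so $\beta^3 \equiv -1$ and $j = 0$,
  which we have excluded. Hence $c/b \equiv 1 + 5n$ and $a/b \equiv 1 - 5n$ for
  some~$n$. Then
  \[ \alpha \equiv (3+2\sqrt2)(1 - 10n\sqrt2), \qquad
     \beta \equiv (2+\sqrt3)(1 - 10n\sqrt3) \,,
  \]
  and cubing gives $i \equiv 1-n$ and $j \equiv 1-2n \bmod 5$.
  Thus $j \equiv 2i - 1 \bmod 5$. Since $j \ne 0$, either $i = \pm1$, or
  $(|i|,|j|)$ is $(0,1)$ or~$(2,2)$.

  {\em Modulo 29.} By~\eqref{E:cubes}, the last two possibilities would make
  $(\Tr\alpha^3, \Tr\beta^3)$ congruent to $(\pm2,\pm6)$ or $(\pm6,\pm5)$,
  with independent signs. The following table lists the squares $c^2/b^2$ for
  which $2 - c^2/b^2$ is also a square, with $\infty$ standing for $29 \mid b$.
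  \[ \begin{array}{c|rrrrrrrr}
       c^2/b^2     & \infty &  1 &  6 & 7 &  9 & 22 & 24 & 25 \\ \hline
       \rho        &      0 &  1 &  8 & 9 & 12 & -2 & -8 & 16 \\
       \Tr\alpha^3 &      2 & -5 & -6 & 6 &  5 &  5 &  2 & -5 \\
       \Tr\beta^3  &     -2 & -6 &  6 & 2 & -5 &  6 & -5 & -6
     \end{array}
  \]
  Neither pair appears, so $i = \pm1$. If $i = -1$, then
  conjugating~\eqref{E:factor} shows that we obtain $i = 1$ on replacing
  $c$ by~$-c$.
\end{proof}

Put $U = u + v\sqrt2$ and $V = u - v\sqrt2$, and define forms
$g, h \in \Z[u,v]$ by $g + h\sqrt2 = \eps U^5$. By the lemma, $a^2 = F(u,v)$,
where $F = 2g^2 - h^2$. So our progression gives a rational point $(u:v:a)$
on the curve
\[ C : w^2 = F(u,v) \]
in the projective plane with weights $1,1,5$. In the affine coordinates
$x = u/v$ and $y = w/v^5$, its equation is
\begin{align*}
  y^2 = f(x) &= x^{10} + 30 x^9 + 215 x^8 + 720 x^7 + 1840 x^6 + 3024 x^5 \\
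             & \qquad + 3880 x^4 + 2880 x^3 + 1520 x^2 + 480 x + 112 \,.
\end{align*}
This is the curve~$C_1$ of~\cite{SS}. We write $J$ for its Jacobian,
$P \mapsto P^-$ for the hyperelliptic involution,
$\infty_\pm$ for the points $(1:0:\pm1)$, and $W = \infty_+ + \infty_-$.

Two other descriptions of~$F$ will be useful. Expressing $g$ and~$h$ through
$U$ and~$V$ gives
\begin{equation} \label{E:UV}
  8F = 3\eps^2 U^{10} - 10\, U^5 V^5 + 3\eps^{-2} V^{10} \,.
\end{equation}
In particular, $F$ is squarefree and $C$ has genus~4. In the coordinates
$T = U/V$ and $Y = w/V^5$, we see the automorphism
$\sigma : (T,Y) \mapsto (\zeta T, Y)$, where $\zeta$ is a primitive fifth root
of unity. On the other hand, the coefficients of~$f$ show that
\begin{equation} \label{E:mod5}
  F = q^5 + 5e, \qquad \text{where $q = u^2 + 4uv + 2v^2$ and $e \in \Z[u,v]$.}
\end{equation}
The zeros of~$q$ are at $x = -2 \pm \sqrt2$.

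%=========================================================================

\section{Background on Descent and Integration} \label{S:Back}

In this section we recall how the descent works, determine what we need to know
about the field in which it takes place, and prove a 5-adic form of Abel's
theorem. Throughout,
\[ M = \Q(\sqrt2, \sqrt3, \zeta) \qquad\text{and}\qquad \CO = \Z_5[\sqrt2] \,. \]
The ring~$\CO$ is unramified over~$\Z_5$, has residue field~$\F_{25}$, and
contains~$\sqrt3$.

\subsection{Descent by $1 - \zeta$} \label{SS:Descent}

The quotient of~$C$ by~$\sigma$ has genus~0, so $\sigma$ generates a ring of
endomorphisms of~$J$ isomorphic to~$\Z[\zeta]$. Let $\pi = 1 - \sigma$.
Since $\pi^4$ is 5 times a unit and $J[5]$ has order~$5^8$, the kernel~$J[\pi]$
has order~$25$. It is also the kernel of the dual isogeny $1 - \sigma^{-1}$.

For a function~$\lambda$ and a divisor $D = \sum n_P P$ avoiding its zeros and
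poles, put $\lambda(D) = \prod \lambda(P)^{n_P}$. We use the following standard
fact~\cite[Sect.~2]{Schaefer}. {\em Suppose that $\lambda_1, \lambda_2 \in M(C)$
have divisors $5E_1$, $5E_2$, where the classes of $E_1$, $E_2$ form a basis
of~$J[\pi]$. Then evaluation on $M$-rational divisors of degree zero induces an
injective homomorphism}
\begin{equation} \label{E:descent}
  (\lambda_1, \lambda_2) : J(M)/\pi J(M) \To (M^\times/M^{\times5})^2 \,.
\end{equation}
(It is the connecting map into $H^1(M, J[\pi])$, followed by the Weil pairings
with $E_1$ and~$E_2$.) Since $C$ has a rational point, every point of~$J$ over a
number field is represented by a divisor over that field, and this divisor can
be chosen to avoid any given finite set.

\subsection{The Class Group and the Units}

\begin{Lemma} \label{LemmaField}
  The class number of~$M$ is prime to~5. Modulo fifth powers, the units of~$M$
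  are generated by~$\zeta$ and the fundamental units of the fields $\Q(\sqrt m)$
  with $m \in \{2,3,5,6,10,15,30\}$.
\end{Lemma}

\begin{proof}
  These seven fields are the quadratic subfields of the maximal real subfield
  $M^+ = \Q(\sqrt2,\sqrt3,\sqrt5)$, and they have class number 1 or~2.
  If $\eta$ is an element or an ideal of~$M^+$, then the product of its norms to
  the seven fields is $\eta^4 N_{M^+/\Q}(\eta)^3$. So the class group of~$M^+$ is
  killed by~8, and the fourth power of any unit of~$M^+$ is a product of
  quadratic units. The square of a unit~$\eta$ of~$M$ is the root of unity
  $\eta/\bar\eta$ times the real unit $\eta\bar\eta$, and the roots of unity
  in~$M$ are the ten powers of~$-\zeta$. This proves the second statement.

  The relative class number is $10\,Q \prod_\chi (-\frac12 B_{1,\chi})$, where
  $Q \in \{1,2\}$ and $\chi$ runs through the eight odd characters
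  of~$M$ \cite[Thm.~4.17]{Washington}. If $\chi$ has conductor~$N$, then
  \[ -B_{1,\chi} = \frac{1}{2 - \bar\chi(2)} \sum_{0 < n < N/2} \chi(n) \,. \]
  Let $\psi$ be the character modulo~5 with $\psi(2) = \mathrm{i} = \sqrt{-1}$.
  Up to complex conjugation, the odd characters are $\psi$ and its products with
  the characters of $\Q(\sqrt2)$, $\Q(\sqrt3)$ and~$\Q(\sqrt6)$. Their conductors
  are $5$, $40$, $60$, $120$, and the sums are $1 + \mathrm{i}$, $4\mathrm{i}$,
  $4 - 4\mathrm{i}$, $-4 - 4\mathrm{i}$. The relative class number is therefore
  $10\,Q \cdot \frac1{10} \cdot 1 \cdot 2 \cdot 2 = 4Q$.
\end{proof}

\subsection{Abel's Theorem} \label{SS:Abel}

Let $\CC$ be the model $w^2 = F(u,v)$ of~$C$ over~$\CO$. Its special fibre
$w^2 = q^5$ is reduced and irreducible. As the generic fibre is smooth,
$\CC$ is normal. The open subset $w \ne 0$ of~$\CC$ has coordinate ring
\[ R = \CO[z_0, \dots, z_5], \qquad\text{where}\quad
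   z_j = \frac{U^j V^{5-j}}{w} = \frac{T^j}{Y} \,.
\]
Let $\hat R$ be the 5-adic completion of~$R$. Its elements are rigid analytic
functions on the affinoid $\CU \subset C$ of points whose reduction has
$w \neq 0$. This affinoid contains~$C(\Q)$, because $q$ has no zero
in~$\BP^1(\F_5)$. We extend functions $L \in \hat R$ {\em additively} to divisors
supported in~$\CU$, and we call~$L$ an {\em integral} if $dL$ is the restriction
of a regular differential on~$C$. The classical proof of Abel's theorem by
traces carries over to this setting.

\begin{Lemma} \label{LemmaAbel}
  Let $L$ be an integral, and let $\varphi \in \Q(C)^\times$ have all its zeros
  and poles in~$\CU$. Then $L(\diw\varphi) = 0$.
\end{Lemma}

\begin{proof}
  We may assume that $\varphi$ is not constant and, after scaling by a power
  of~5, that its divisor on~$\CC$ has no vertical part. This divisor then misses
  the two points of the special fibre where $w = 0$. By normality, $\varphi$ is a
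  unit at both. Hence $\varphi$ maps the complement of~$\CU$ into at most two
  residue discs of~$\BP^1$, which contain neither $0$ nor~$\infty$.

  The complement~$\CV$ of these discs is a connected affinoid, and
  $\varphi^{-1}(\CV) \subset \CU$ is finite and flat over it. So the trace
  $\Phi = \Tr_\varphi L$ is analytic on~$\CV$. Its differential
  $\Tr_\varphi (dL)$ extends to a regular differential on~$\BP^1$ and is
  therefore zero. Thus $\Phi$ is constant, and
  $L(\diw\varphi) = \Phi(0) - \Phi(\infty) = 0$.
\end{proof}

%=========================================================================

\section{Finding the Rational Points} \label{S:Points}

We first bound the rank of~$J(\Q)$. The substitution
$(\sqrt2, \zeta) \mapsto (-\sqrt2, \zeta^{-1})$ inverts both $T$ and~$\zeta$, so
it fixes the map $T \mapsto \zeta T$ of the $x$-line. It therefore
fixes~$\sigma$, the unique lift of order~5 of this map. Hence $\sigma$ is defined
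over the cyclic quartic field
\[ k = \Q\bigl(\sqrt2\,(\zeta - \zeta^{-1})\bigr) \,, \]
and its conjugates over~$\Q$ are $\sigma, \sigma^2, \sigma^3, \sigma^4$.
Note that $M = k(\sqrt2,\sqrt3)$ has degree~4 over~$k$.

The form $G = 2\sqrt2\,g + h$ satisfies $G^2 - 3F = 2(g + h\sqrt2)^2$.
So on~$C$ we have
\begin{equation} \label{E:norm}
  (G + \sqrt3\,w)(G - \sqrt3\,w) = 2\eps^2 U^{10} \,.
\end{equation}
We define $\lambda = (G + \sqrt3\,w)/v^5 \in M(C)$.

\begin{Lemma} \label{LemmaInj}
  Evaluation of~$\lambda$ gives an injection
  $J(k)/\pi J(k) \to M^\times/M^{\times5}$. Its image~$H$ has $\F_5$-dimension at
  least the rank of~$J(\Q)$.
\end{Lemma}

\begin{proof}
  Let $\lambda_1 = \lambda$, and let $\lambda_2$ be its conjugate under an
  element of~$\Gal(M/k)$ that negates~$\sqrt2$. By~\eqref{E:norm}, we have
  $\diw\lambda_n = 5(2P_n - W)$, where $P_1$ and~$P_2$ are points with $T = 0$
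  and $T = \infty$. These points are fixed by~$\sigma$, so the classes
  $[2P_n - W] = [P_n - P_n^-]$ lie in~$J[\pi]$. If they were dependent
  over~$\F_5$, some non-zero divisor $m_1(P_1 - P_1^-) + m_2(P_2 - P_2^-)$ with
  $|m_1|, |m_2| \le 2$ would be principal. But a function of degree at most~4 on
  a hyperelliptic curve of genus~4 is a function of~$x$, so its divisor is
  invariant under $P \mapsto P^-$. Hence the two classes form a basis, and
  \eqref{E:descent} is injective.

  The map $J(k)/\pi J(k) \to J(M)/\pi J(M)$ is also injective, since following it
  by the trace gives multiplication by~4. For a divisor~$D$ over~$k$, the value
  $\lambda_2(D)$ is conjugate to~$\lambda_1(D)$, so it is a fifth power if
  $\lambda_1(D)$ is. This proves the first statement.

  Now let $Q_1, \dots, Q_r \in J(\Q)$ be independent over~$\Z$, and suppose that
  $\sum \gamma_n Q_n = 0$ with $\gamma_n \in \Z[\sigma] \cong \Z[\zeta]$.
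  Multiplying by any $\gamma \in \Z[\sigma]$ and summing over $\Gal(k/\Q)$, we get
  $\sum \Tr(\gamma\gamma_n) Q_n = 0$. So all $\Tr(\gamma\gamma_n)$ vanish, and all
  $\gamma_n$ are zero. The finitely generated $\Z[\zeta]$-module $J(k)$ thus has
  rank at least~$r$, which gives $\dim H \ge r$.
\end{proof}

In the next two lemmas, $D$ is a divisor of degree zero over~$k$ that avoids the
points with $x = \pm\sqrt2$ or~$\infty$. Let $K$ be the completion of~$M$ at a
prime~$\fp$. Then $\lambda(D)$ is a product of powers of norms
$N_{K'/K}\,\lambda(P)$, with $P$ a point over a finite extension~$K'$ of~$K$.
We write $P = (u:v:w)$ with integral coordinates and with $u = 1$ or $v = 1$.
Up to a fifth power, $\lambda(P)$ is then $G + \sqrt3\,w$. We observe that
\begin{equation} \label{E:unit}
  \text{if $\fp \nmid 6$, then at least one of $G \pm \sqrt3\,w$ is a unit.}
\end{equation}
Otherwise $w$ would lie in the maximal ideal. So would $U$, by~\eqref{E:norm},
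and~$V$, by~\eqref{E:UV}, and hence both $u$ and~$v$.

\begin{Lemma} \label{LemmaGlobal}
  The group~$H$ is contained in the group generated by the classes of
  \[ 2 + \sqrt3, \qquad 5 + 2\sqrt6, \qquad 4 + \sqrt{15}, \qquad 11 + 2\sqrt{30} \,. \]
\end{Lemma}

\begin{proof}
  Let $\tau \in \Gal(M/k)$ negate~$\sqrt3$ and fix $\sqrt2$ and~$\zeta$.
  By~\eqref{E:norm}, $\lambda(D) \cdot \tau(\lambda(D))$ is a fifth power.
  A prime above 2 or~3 is ramified over $\Q(\sqrt2,\zeta)$ and hence fixed
  by~$\tau$, so the valuation of~$\lambda(D)$ there is divisible by~5. The same
  holds at all other primes, by \eqref{E:unit} and~\eqref{E:norm}.

  By Lemma~\ref{LemmaField}, $\lambda(D)$ is therefore a unit~$\eta$ times a fifth
  power, and $\eta^2 \equiv \eta/\tau(\eta)$ modulo fifth powers. Among the
  generators given in that lemma, $\tau$ inverts the four listed above and fixes
  the others.
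\end{proof}

A closer look at the prime~5 removes two of the four units.

\begin{Lemma} \label{LemmaLocal}
  The group~$H$ is contained in the group generated by the classes of
  $2 + \sqrt3$ and $5 + 2\sqrt6$. In particular, $J(\Q)$ has rank at most~2.
\end{Lemma}

\begin{proof}
  Take $\fp$ above~5. Then $K = \Q_5(\sqrt2,\zeta)$ has ramification index~4 and
  residue field~$\F_{25}$. We normalise the valuation by $\ord 5 = 1$ and set
  \[ \Gamma(K') = K'^{\times5} \cdot \{z \in K' : \ord(z-1) > \tfrac12\} \,. \]
  This group contains~$\CO^\times$, since every element of~$\CO$ is a fifth power
  modulo~5. The norm maps $\Gamma(K')$ into~$\Gamma(K)$.

  We claim that $\lambda(D) \in \Gamma(K)$. It suffices to show that the norm of
  $G + \sqrt3\,w$ lies in~$\Gamma(K)$ for each point~$P$ as above. Modulo~5, the
  form~$G$ is an $\CO$-linear combination of $u^5$ and~$v^5$, so its value is a
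  fifth power modulo~5. We now use $w^2 = q^5 + 5e$.

  Suppose first that $\ord q < \frac15$. Put $z = 5e/q^5$, so that $\ord z > 0$
  and $w^2 = q^5(1+z)$. Then $w/q^2$ is integral, and
  \[ (w/q^2)^5 = w(1+z)^2, \qquad \ord(wz) \ge 1 - \tfrac52 \ord q > \tfrac12 \,. \]
  So $w$, and with it each of $G \pm \sqrt3\,w$, differs from a fifth power by an
  element of valuation greater than~$\frac12$. By~\eqref{E:unit}, one of
  $G \pm \sqrt3\,w$ lies in~$\Gamma(K')$. By~\eqref{E:norm}, both do.

  Suppose next that $\ord q \ge \frac15$. Then $\ord w \ge \frac12$, so $G$ is a
  unit by~\eqref{E:unit}, and $G \in \Gamma(K')$. We can write
  $G + \sqrt3\,w = G\,(1 + \sqrt5\,z)$ with $z$ integral, and
  \[ N_{K'/K}(1 + \sqrt5\,z) \equiv 1 + \sqrt5\,\Tr_{K'/K} z \mod 5 \,. \]
  So we have to show that $\Tr_{K'/K} z$ reduces to zero. Its reduction is the
  ramification index of~$K'/K$ times the trace of the residue~$\bar z$ down
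  to~$\F_{25}$. If $\ord q = \frac15$, that index is divisible by~5.
  If $\ord q > \frac15$, then $x$ reduces to $-2 \pm \sqrt2$, and
  $\bar z^2 = 3\bar e/\bar G^2$ with $\bar G \in \F_{25}^\times$.
  Substituting $U = 2/\eps$, $V = -2$ in~\eqref{E:UV}, we find
  \[ e(-2+\sqrt2,\, 1) = \tfrac15 f(-2+\sqrt2) = 2^8 \eps^{-5} (1 + 3\sqrt2) \,. \]
  The norm $17 \cdot 2^{16}$ of this number is not a square modulo~5. Hence, for
  either sign, $\bar z^2$ is a non-square in~$\F_{25}$, and $\bar z$ has trace
  zero. This proves the claim.

  The fifth power of a unit of~$K$ is congruent modulo~5 to a 24th root of unity.
  So an element $1 + z \in \Gamma(K)$ with $\ord z > 0$ must have
  $\ord z > \frac12$. Now $2+\sqrt3$, $5+2\sqrt6$, $4$ and~$11$ lie in
  $\CO^\times \subset \Gamma(K)$, whereas
  \[ \Bigl(\frac{4+\sqrt{15}}{4}\Bigr)^{m} \Bigl(\frac{11+2\sqrt{30}}{11}\Bigr)^{n}
       \equiv 1 + \sqrt{15}\,(-m + 2n\sqrt2) \mod 5 \,.
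  \]
  The left side can lie in~$\Gamma(K)$ only if $-m + 2n\sqrt2 = 0$ in~$\F_{25}$,
  that is, if 5 divides $m$ and~$n$. The lemma now follows from Lemmas
  \ref{LemmaGlobal} and~\ref{LemmaInj}.
\end{proof}

We turn to the integrals, in the sense of Sect.~\ref{SS:Abel}.

\begin{Lemma} \label{LemmaInt}
  There are integrals $L_0, L_1, L_2, L_3$ such that $L_n(P^-) = -L_n(P)$ and
  \[ L_n \equiv \frac{(u^2 - 2v^2)\,u^n v^{3-n}}{w} = \frac{(x^2-2)\,x^n}{y}
       \mod 5\hat R \,.
  \]
\end{Lemma}

\begin{proof}
  Let $\partial = T\,\frac{d}{dT}$ and $R_0 = \CO[z_0,z_5]$. Differentiating
  $8Y^2 = 3\eps^2 T^{10} - 10T^5 + 3\eps^{-2}$, we obtain
  \[ \partial z_j = (j - 5\mu)\,z_j, \qquad\text{where}\quad
     \mu = \tfrac18 (3\eps^2 z_5^2 - 5 z_0 z_5) \in R_0 \,.
  \]
  It follows that $\partial R_0 \subset 5R_0$, and that for $1 \le j \le 4$ the
  operator $1 - \partial/j$ maps $z_j R_0$ into $5 z_j R_0$. So the series
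  \[ \Lambda_j = \sum_{m \ge 0} (1 - \partial/j)^m z_j \]
  converges in~$\hat R$, with $\Lambda_j \equiv z_j \bmod 5\hat R$ and
  $\partial\Lambda_j = j z_j$. Thus $d\Lambda_j = j\,T^{j-1}\,dT/Y$, which is
  regular on~$C$. The hyperelliptic involution commutes with~$\partial$ and
  negates~$z_j$, so it negates~$\Lambda_j$. Finally, $u^2 - 2v^2 = UV$, and $u$
  and~$v$ are $\CO$-linear combinations of $U$ and~$V$. So the rational functions
  in the statement are $\CO$-linear combinations of $z_1, \dots, z_4$, and we take
  for the~$L_n$ the same combinations of $\Lambda_1, \dots, \Lambda_4$.
\end{proof}

Put $L = (L_0,L_1,L_2,L_3)$. Clearly
\begin{equation} \label{E:val1}
  L(\infty_+) \equiv (0,0,0,1) \mod 5 \,.
\end{equation}
We need one more value. The polynomials
\begin{align*}
  A &= 5x^4 + 24x^3 + 36x^2 + 48x + 36, \\
  B &= x^5 + 5x^4 - \tfrac{44}{3}x^3 - 28x^2 - 60x - 92
\end{align*}
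satisfy
\[ 9(f - B^2) = A \cdot (36x^5 + 222x^4 + 336x^3 + 88x^2 + 144x - 2088) \,. \]
So the four points with $A(x) = 0$ and $y = B(x)$ form a rational divisor~$D_0$
on~$C$. (The class of $D_0 - 2W$ is the point called~$Q_2$ in~\cite{SS}.)
Modulo~5,
\[ A \equiv -(x+1)(x^2 - 2x - 1), \qquad B \equiv x^5 + 2x^3 + 2x^2 + 3 \,. \]
The four points are therefore defined over~$\Q_5(\sqrt2)$, and they reduce to a
point at infinity and to
\[ (-1,\, 2), \qquad (1+\sqrt2,\, -1-2\sqrt2), \qquad (1-\sqrt2,\, -1+2\sqrt2) \,. \]
In particular, they lie in~$\CU$. At the three finite points, $(x^2-2)/y$ takes
the values $2$, $-1$, $-1$ in~$\F_{25}$. For $n \le 2$ the point at infinity
contributes nothing, so
$L_n(D_0) \equiv 2(-1)^n - (1+\sqrt2)^n - (1-\sqrt2)^n$. This gives
\begin{equation} \label{E:val2}
  L(D_0) \equiv (0,1,1,*) \mod 5 \,.
\end{equation}

\begin{Proposition} \label{PropPoints}
  We have $C(\Q) = \{\infty_+, \infty_-\}$.
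\end{Proposition}

\begin{proof}
  Let $P \in C(\Q)$. By Lemma~\ref{LemmaLocal}, there are integers $m_0, m_1, m_2$,
  not all zero, such that
  \[ m_0 (P - P^-) + m_1 (\infty_+ - \infty_-) + m_2 (D_0 - 2W) \]
  is principal. Lemmas \ref{LemmaAbel} and~\ref{LemmaInt} then give
  \[ 2m_0 L(P) + 2m_1 L(\infty_+) + m_2 L(D_0) = 0 \,. \]
  By \eqref{E:val1} and~\eqref{E:val2}, the vectors $L(\infty_+)$ and~$L(D_0)$
  are part of a basis of~$\CO^4$. So $m_0 \neq 0$, and a linear form that kills
  these two vectors also kills~$L(P)$. Moreover, a linear form that kills them
  modulo~5 lifts to one that kills them exactly. We thus obtain functions
  $\Psi_1, \Psi_2 \in \hat R$ that vanish on all of~$C(\Q)$ and satisfy
  \[ \Psi_1 \equiv L_0 \equiv \frac{(u^2-2v^2)\,v^3}{w}, \qquad
     \Psi_2 \equiv L_2 - L_1 \equiv \frac{(u^2-2v^2)\,uv\,(u-v)}{w} \mod 5\hat R \,.
  \]

  Write $P = (u:v:w)$ with coprime integers $u$ and~$v$. Since
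  $5 \nmid u^2 - 2v^2$, the equation $\Psi_1(P) = 0$ shows that $5 \mid v$.
  Replacing $P$ by~$P^-$ if necessary, we may assume that $P$ lies in the residue
  disc of~$\infty_+$. On this disc $t = v/u$ is a coordinate, and the elements
  of~$\hat R$ are given by power series in~$\CO[[t]]$. The series of~$\Psi_2$ has
  constant term $\Psi_2(\infty_+) = 0$, and its linear coefficient is
  $\equiv 1 \bmod 5$. So it is $t$ times a unit of~$\CO[[t]]$, and its only zero
  in the disc is $t = 0$. Hence $P = \infty_+$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm}]
  By Lemma~\ref{LemmaExp}, we may assume that $b + c\sqrt2 = \eps(u + v\sqrt2)^5$
  with coprime integers $u$ and~$v$, and then $(u:v:a) \in C(\Q)$.
  Prop.~\ref{PropPoints} gives $v = 0$, so $u = \pm1$ and $b = c = \pm1$.
  The two middle terms of the progression are equal to~1, and therefore so are
  the other two.
\end{proof}

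%=========================================================================

\begin{thebibliography}{99}

\bibitem{BGHT}
  N. Bruin, K. Gy\H{o}ry, L. Hajdu and Sz. Tengely,
  {\em Arithmetic progressions consisting of unlike powers},
  Indag. Math. (N.S.) {\bf 17} (2006), 539--555.

\bibitem{Chabauty}
  C. Chabauty,
  {\em Sur les points rationnels des courbes alg\'ebriques de genre sup\'erieur
  \`a l'unit\'e}, C. R. Acad. Sci. Paris {\bf 212} (1941), 882--885.

\bibitem{Coleman}
  R. F. Coleman, {\em Effective Chabauty},
  Duke Math. J. {\bf 52} (1985), 765--770.

\bibitem{Faddeev}
  D. K. Faddeev,
  {\em Invariants of divisor classes for the curves $x^k(1-x) = y^l$ in an
  $l$-adic cyclotomic field}, Trudy Mat. Inst. Steklov. {\bf 64} (1961), 284--293.

\bibitem{HT}
  L. Hajdu and Sz. Tengely,
  {\em Arithmetic progressions of squares, cubes and $n$-th powers},
  Funct. Approx. Comment. Math. {\bf 41} (2009), 129--138; arXiv:0707.0593.

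\bibitem{McCallum88}
  W. G. McCallum,
  {\em On the Shafarevich-Tate group of the Jacobian of a quotient of the Fermat
  curve}, Invent. Math. {\bf 93} (1988), 637--666.

\bibitem{McCallum94}
  W. G. McCallum, {\em On the method of Coleman and Chabauty},
  Math. Ann. {\bf 299} (1994), 565--596.

\bibitem{Schaefer}
  E. F. Schaefer,
  {\em Computing a Selmer group of a Jacobian using functions on the curve},
  Math. Ann. {\bf 310} (1998), 447--471; arXiv:1507.08325.

\bibitem{SS}
  S. Siksek and M. Stoll, {\em On a problem of Hajdu and Tengely},
  Algorithmic Number Theory (ANTS-IX), Lecture Notes in Comput. Sci. {\bf 6197},
  Springer, 2010, 316--330; arXiv:0912.2670.

\bibitem{Washington}
  L. C. Washington, {\em Introduction to Cyclotomic Fields}, 2nd ed.,
  Graduate Texts in Math. {\bf 83}, Springer, 1997.

\end{thebibliography}

\end{document}
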